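\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{The maximal number of Sundman linearizing transformations\\ of coupled second order ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many essentially different Sundman transformations, with a separate nonlocal time for each equation, can reduce $n\ge2$ coupled second order ODEs to free particle equations. We show that an analytic system either has a Veronese family of linearizing pairs $w=F(t,x)$, $dz=G(t,x)\,dt$, or has at most $\lfloor 3n/2\rfloor$ inequivalent pairs. In the second case there are at most $N_n$ inequivalent linearizing transformations, where $N_0=N_1=1$, $N_2=3$, $N_3=4$ and $N_{n+4}=4N_{n+2}-N_n$. In particular, for two coupled equations the number is $0$, $1$, $3$ or infinite. Examples built from the three species Volterra system attain both bounds for every $n$.
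\end{abstract}

\section{Introduction}

The present paper concerns the problem, raised by Chandrasekar, Senthilvelan and Lakshmanan \cite{CSL2}, of finding the maximal number of linearizing transformations of coupled second order ODEs. Working with two equations, these authors observed that the two free particle equations may have different independent variables (see also \cite{CSL5}). One of the resulting classes is the Sundman transformation (ST) of type-II,
\[
w_i=F_i(t,x),\qquad dz_i=G_i(t,x)\,dt,\qquad d^2w_i/dz_i^2=0 .
\]
From one such transformation they obtain infinitely many, by replacing $(F_i,G_i)$ with $(F_i^{m+1},F_i^mG_i)$ or $(\log F_i,G_i/F_i)$. These replacements are always available, and they change the integral $dw_i/dz_i$ only by a constant factor. They leave open how many different transformations a system can have.

Other work on linearization deals mostly with existence. For point transformations of systems see \cite{Fels,Raddad}. Scalar STs are studied in \cite{DMS,NM}, and their link with integrals linear in the velocity in \cite{MR}. STs of systems with one common new time are studied in \cite{MM,CMM}. We know of no bound on the number of type-II STs, even for two equations.

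We give the sharp bound for any number $n\geq2$ of equations. A system has a continuous family of inequivalent pairs $(F,G)$ of a specific form, or else it has at most $\lfloor3n/2\rfloor$ of them. The largest finite number of type-II STs is
\[
3,\ 4,\ 11,\ 15,\ 41,\ 56,\ \dots\qquad\text{for } n=2,3,4,5,6,7,\dots
\]

The closest earlier results come from geometry. Panasyuk \cite{Pan} proved a theorem on Veronese webs \cite{GZ} which, in the form given in \cite[Prop.~2.1]{PP}, says the following: if $r+2$ integrable one-forms in general position are \emph{constant} combinations of $r$ pointwise independent forms, then the rational normal curve through them consists of integrable forms. See also \cite{BD,Bar}. Contatto and Dunajski \cite{CD} showed that a connection on a surface has three independent linear integrals exactly when it is projectively flat with symmetric Ricci tensor. Our Lemma~\ref{lem:gp} includes Panasyuk's case, and its new part treats non-constant combinations in every dimension. The language of circuits and ears is borrowed from matroid theory \cite{Ox}.

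The paper is arranged as follows. In Sec.~2 we express the transformations in terms of integrable one-forms. In Sec.~3 we characterize the systems with infinitely many inequivalent pairs. In Sec.~4 we describe the finite case, count the transformations and give examples which attain the bounds. Sec.~5 contains our conclusions.

\section{Extension to $n$ coupled ODEs}

Let us consider the system
\begin{equation}\label{sys}
\ddot x_i=\phi_i(t,x,\dot x),\qquad i=1,\dots,n,\quad n\ge2 ,
\end{equation}
where $\phi$ is real analytic for $(t,x)$ in a ball $M\subset\mathbb R^{n+1}$ and $\dot x$ in a connected open set. All transformations are local and analytic.

\subsection{The nature of transformations}

A \emph{Sundman pair} consists of functions $F(t,x)$ and $G(t,x)$, with $\partial F/\partial x\neq0$ and $G\ne0$, such that $w=F$, $dz=G\,dt$ gives $d^2w/dz^2=0$ on every solution. Equivalently, $\dot F/G$ is a first integral. A \emph{type-II ST} consists of $n$ pairs with $\det(\partial F_i/\partial x_j)\neq0$. We do not exclude the case in which some $G_i$ coincide.

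Let $K$ be the space of one-forms $\eta$ on $M$ whose value on the vector $(1,\dot x)$ is a first integral of \eqref{sys}. It contains $dt$. We see below that $K$ is finite dimensional and that every locally defined form of this kind extends to $M$. A Sundman pair therefore gives an element $\eta=dF/G$ of $K$.

Two pairs are \emph{equivalent} if their forms differ by a constant factor. On a common domain this means that they are related by
\begin{equation}\label{triv}
(F,G)\mapsto\big(h(F),\,c\,h'(F)\,G\big),\qquad c=\text{const}.
\end{equation}
The replacements of \cite{CSL2} quoted above are of this form. Two STs are equivalent if they consist of equivalent pairs, in any order. Put
\begin{equation}
X=\{[\eta]\in\mathbb PK:\ \eta\wedge d\eta=0\}.
\end{equation}
We usually write $\eta$ for $[\eta]$.

From now on, linear dependence and the span $\spn Y$ of a set $Y$ of one-forms are taken over the meromorphic functions, that is, at a generic point. Distinct elements of $X$ are never proportional. Indeed, if $\eta$ and $f\eta$ lie in $K$, then $f$ is a first integral free of velocities, hence constant. By the Frobenius theorem each $\eta_a\in X$ can be written as $dF_a/G_a$ near a generic point. Consequently:
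\begin{itemize}
\item the classes of Sundman pairs are the elements of $X\setminus\{dt\}$;
\item the classes of type-II STs are the independent subsets of $X$ which have $n+1$ elements and contain $dt$.
\end{itemize}
A minimal dependent subset of $X$ is called a \emph{circuit}.

\subsection{Integrals and Killing forms}

Let $\nabla$ be an analytic torsion-free connection on a ball, with curvature $R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$. A one-form $\xi$ gives a first integral of the geodesic equations exactly when $\mu(U,V)=(\nabla_U\xi)(V)$ is skew. It is then called a Killing form. We need three consequences of the Ricci identity. The first is the standard prolongation, with the continuation argument of \cite{Nom}.

\begin{lemma}\label{lem:kill}
{\rm(a)} A local Killing form is determined by $(\xi,\mu)$ at one point, and it extends to the ball.

{\rm(b)} At a point where a Killing form $\xi$ vanishes,
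\begin{equation}\label{zero}
\mu\big(R(U,V)U,V\big)+\mu\big(U,R(U,V)V\big)=0 .
\end{equation}

{\rm(c)} If $\eta=dF/G$ is a Killing form, there is a symmetric tensor $P$ such that
\begin{equation}\label{curv}
\eta\big(R(U,V)W\big)=\eta(U)P(V,W)-\eta(V)P(U,W).
\end{equation}
\end{lemma}

\begin{proof}
The Ricci identity for $\xi$ and the equation $d\mu=0$ give
\begin{equation}\label{prol}
(\nabla_W\mu)(U,V)=\xi\big(R(U,V)W\big).
\end{equation}
Thus $(\xi,\mu)$ is parallel for an analytic linear connection. Parallel transport along rays extends it to the ball, and the extension satisfies the same equations by analyticity. This proves (a).

Let $S$ be the left side of \eqref{zero}. At a zero of $\xi$, differentiation of \eqref{prol} gives $(\nabla^2_{U,V}\mu-\nabla^2_{V,U}\mu)(U,V)=S$. The Ricci identity for $\mu$ gives $-S$ for the same expression. This proves (b).

For (c), put $\psi=-dG/(2G)$. Then $\mu=\frac12d\eta$ reads $(\nabla_U\eta)(V)=\psi(U)\eta(V)-\psi(V)\eta(U)$. Differentiating and antisymmetrizing, we obtain \eqref{curv} with $P=-\nabla\psi-\psi\otimes\psi$. This is symmetric because $\psi$ is closed.
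\end{proof}

Part (a) yields the properties of $K$ stated above, even when $\phi$ is not quadratic in the velocities. Choose constant vectors $(1,\dot x)$ in the domain of $\phi$ whose squares form a basis of the symmetric tensors. There is a unique torsion-free connection whose geodesic acceleration equals $(0,\phi)$ at these vectors. Every local linear integral of \eqref{sys} is a Killing form of this connection. It therefore extends to $M$, where it remains an integral by analyticity.

\subsection{Reduced systems}

Call a finite nonempty set $Y\subset X$ \emph{projectable} if $d(G_a/G_b)\in\spn Y$ for all $\eta_a,\eta_b\in Y$. This condition is unaffected by \eqref{triv}. A single element is projectable, and so is the union of two projectable sets with a common element.

Let $Y$ be projectable, and let $\eta_1,\dots,\eta_r\in Y$ be a basis of $\spn Y$. Then $G_i/G_1=h_i(w)$, where $w=(F_1,\dots,F_r)$. In the time $dz=G_1dt$, every solution of \eqref{sys} satisfies
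\begin{equation}\label{red}
\frac d{dz}\Big(\frac1{h_i(w)}\frac{dw_i}{dz}\Big)=0,\qquad i=1,\dots,r .
\end{equation}
These are the geodesic equations of a torsion-free connection on a small ball $Q_Y$ in $w$-space.

\begin{lemma}\label{lem:red}
{\rm(a)} Every circuit is projectable.

{\rm(b)} If $Y$ is projectable, $\xi\mapsto\xi/G_1$ is a bijection from the integrable Killing forms of $Q_Y$, taken up to constant factors, onto $X\cap\spn Y$.
\end{lemma}

\begin{proof}
(a) If $\eta_0,\dots,\eta_k$ is a circuit, then $F_0=H(F_1,\dots,F_k)$, and no partial derivative $H_i$ vanishes identically. Since $\ddot F_a=\dot F_a\dot G_a/G_a$,
\[
\sum_iH_i\,dF_i(V)\;d\log|G_0/G_i|(V)=\sum_{i,j}H_{ij}\,dF_i(V)\,dF_j(V)
\]
for $V=(1,\dot x)$, and hence for all $V$ by homogeneity. Polarize this identity, taking one argument $U$ in the common kernel of the $dF_i$. We get $\sum_iH_i\,d\log|G_0/G_i|(U)\,dF_i=0$. The $dF_i$ are independent, so $d(G_0/G_i)(U)=0$ for every $i$.

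(b) If $\xi$ is a Killing form, $\xi(dw/dz)=\xi(\dot w)/G_1$ is an integral of \eqref{sys}. Conversely, let $\eta=dF/G\in X\cap\spn Y$. It is one of the $\eta_i$, or it forms a circuit with some of them. By (a), $F$ and $G/G_1$ are functions of $w$, so $\xi=G_1\eta$ is a form on $Q_Y$. The quadratic form $(\nabla_V\xi)(V)$ vanishes on the projected velocities $V=dw/dz$. Their multiples fill an open set, so $\xi$ is a Killing form.
\end{proof}

\section{Infinite sets of linearizing transformations}

By a \emph{Veronese family} we mean a family of forms
\begin{equation}\label{ver}
\eta(\lambda)=\xi_0+\lambda\xi_1+\dots+\lambda^d\xi_d,\qquad 1\le d\le n,
\end{equation}
which is integrable for every real $\lambda$, where the $\xi_j\in K$ are independent at a generic point. For $d=1$ we call it a pencil.

\subsection{Integrals in general position}

\begin{lemma}\label{lem:gp}
The set $X$ contains a Veronese family in each of the following cases:

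{\rm(i)} it contains a circuit with three elements;

{\rm(ii)} it contains $r+2$ elements which span a space of dimension $r\ge3$, and any $r$ of which are independent.
\end{lemma}

\begin{proof}
In both cases the given set $Y$ is projectable, so by Lemma~\ref{lem:red} we may work with Killing forms on $Q_Y$. In case (i), $Q_Y$ is a surface. Every one-form on a surface is integrable, so two of the given forms span a pencil.

In case (ii), denote the Killing forms by $\eta_1,\dots,\eta_{r+2}$ and their span over the \emph{constants} by $K_0$. We shrink $Q_Y$ so that any $r$ of them are independent at every point.

\medskip\noindent\emph{First case: $\dim K_0=r$.} This is Panasyuk's theorem, and we include a short proof. After rescaling, $\eta_{r+1}=\sum_{i\le r}\eta_i$ and $\eta_{r+2}=\sum_{i\le r}\eta_i/\lambda_i$, with distinct nonzero constants $\lambda_i$. Let $\eta=\sum\kappa_i\eta_i$ with nonzero constants $\kappa_i$. Since $d\eta_i$ is divisible by $\eta_i$, the coefficient of $\eta_i\wedge\eta_j\wedge\eta_k$ in $\eta\wedge d\eta$ is a combination of $\kappa_i\kappa_j$, $\kappa_j\kappa_k$ and $\kappa_k\kappa_i$. After division by $\kappa_i\kappa_j\kappa_k$, the integrability conditions are therefore linear in the reciprocals $1/\kappa_i$. They hold for $1/\kappa_i=1$ and for $1/\kappa_i=\lambda_i$, hence for $1/\kappa_i=\lambda_i-\lambda$. Thus $\sum_i\eta_i\prod_{j\ne i}(\lambda_j-\lambda)$ is a Veronese family.

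\medskip\noindent\emph{Second case: $\dim K_0>r$.} Fix a point of $Q_Y$. Some nonzero $\xi\in K_0$ vanishes there, and its derivative $\mu$ is nonzero by Lemma~\ref{lem:kill}(a). We show in three steps that at this point
\begin{equation}\label{flat}
R(U,V)W=P(V,W)U-P(U,W)V\qquad\text{with $P$ symmetric.}
\end{equation}

\emph{Step 1.} The covectors $\eta_a$ can be rescaled so that their relations are $\sum\eta_a=0$ and $\sum\lambda_a\eta_a=0$. The numbers $\lambda_a$ are distinct by general position. The values $U(\lambda_a)/\prod_{a'\ne a}(\lambda_a-\lambda_{a'})$ of polynomials $U(\lambda)$ of degree at most $r-1$ satisfy exactly the same relations. We may therefore identify tangent vectors with these polynomials, in such a way that $\eta_a$ is a multiple of evaluation at $\lambda_a$.

Below, $b$ and $c$ denote polynomials of degree at most $r-2$. Let $P_a$ be the tensor in \eqref{curv} for $\eta_a$, and put $A_a(b,W)=P_a((\lambda-\lambda_a)b,W)$. Then \eqref{curv} gives
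\begin{equation}\label{val}
\big(R(b,\lambda b)W\big)(\lambda_a)=b(\lambda_a)\,A_a(b,W).
\end{equation}
Fix three indices, and let $b$ be monic with roots at $r-2$ of the other $r-1$ nodes $\lambda_a$. By \eqref{val}, $R(b,\lambda b)W$ is $b$ times a polynomial of degree at most one. So $A_a(b,W)$ is an affine function of $\lambda_a$ on the three chosen indices. This condition is linear in $b$, and the $r-1$ polynomials just used form a basis. It therefore holds for all $b$ and all triples of indices. Hence there are bilinear forms $A$ and $B$ with
\begin{equation}\label{AB}
A_a=A+\lambda_aB,\qquad R(b,\lambda b)W=A(b,W)\,b+B(b,W)\,\lambda b .
\end{equation}

\emph{Step 2.} Substitute $U=b$, $V=\lambda b$ in \eqref{zero}. By \eqref{AB},
\[
\big(A(b,b)+B(b,\lambda b)\big)\,\mu(b,\lambda b)=0\qquad\text{for all }b .
\]
Both factors are polynomial in $b$, so one of them vanishes identically. If the second did, polarization would give $\mu(b,\lambda c)=\mu(\lambda b,c)$. Then $\mu(\lambda^i,\lambda^j)$ would depend only on $i+j$, and the skew form $\mu$ would be zero. Therefore
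\begin{equation}\label{trace}
A(b,b)+B(b,\lambda b)=0 .
\end{equation}

\emph{Step 3.} Since $P_a$ is symmetric, $A_a(b,(\lambda-\lambda_a)c)$ is symmetric in $b$ and $c$ for every $a$. Comparing powers of $\lambda_a$, we find that
\[
A(b,\lambda c),\qquad B(b,\lambda c)-A(b,c),\qquad B(b,c)
\]
are all symmetric. By the second of these, $A(b,c)+B(c,\lambda b)$ is symmetric. It vanishes on the diagonal by \eqref{trace}, so it is zero. For $W=c_0+\lambda c_1$ we then have
\[
A(b_1,W)-B(b_0,W)=A(b_1,\lambda c_1)-B(b_0,c_0)+A(b_1,c_0)+A(c_1,b_0).
\]
The right side is unchanged when $(b_0,b_1)$ and $(c_0,c_1)$ are interchanged. The expression depends on $(c_0,c_1)$ only through $W$, so it depends on $(b_0,b_1)$ only through $b_0+\lambda b_1$. It thus defines a symmetric form $P(b_0+\lambda b_1,W)$.

This form satisfies $P((\lambda-\lambda_a)b,W)=A_a(b,W)$. Hence $P_a-P$ is a multiple of $\eta_a\otimes\eta_a$, and \eqref{curv} holds for every $\eta_a$ with the same $P$. This proves \eqref{flat}.

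\smallskip
By \eqref{flat}, which holds at every point, the projective Weyl tensor vanishes and the Ricci tensor is symmetric. Weyl's theorem \cite{Eis} states that in dimension $r\ge3$ a torsion-free connection with vanishing projective Weyl tensor has local coordinates $y_i$ in which the geodesic equations are $y_i''=\Upsilon(y')\,y_i'$ for a one-form $\Upsilon$. The skew part of the Ricci tensor is a nonzero multiple of $d\Upsilon$, so $\Upsilon=dg$. Then $e^{-g}(dy_1+\lambda\,dy_2)$ is a pencil of integrable Killing forms.
\end{proof}

\subsection{Veronese families}

\begin{theorem}\label{th:inf}
System \eqref{sys} has infinitely many inequivalent Sundman pairs if and only if $X$ contains a Veronese family. In that case it has either no type-II ST or infinitely many inequivalent ones.
\end{theorem}

\begin{proof}
A Veronese family is infinite. Conversely, $X$ is a real algebraic set, so if it is infinite it contains a nonconstant analytic arc $\eta(s)$. Let $r\geq2$ be the dimension of the span of this arc. At a generic point, $\eta(s_1)\wedge\dots\wedge\eta(s_r)$ is a nonzero analytic function of $(s_1,\dots,s_r)$. We can therefore choose $r+2$ points of the arc of which any $r$ are independent. Lemma~\ref{lem:gp} applies, through case (i) if $r=2$.

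If one ST exists, then $X$ spans the cotangent space. Every element of $X\setminus\{dt\}$ then belongs, together with $dt$, to some basis in $X$. This gives the last statement.
\end{proof}

If two inequivalent pairs have the same $G$, their forms span a pencil. A pair with $G=G(t)$ likewise spans a pencil with $dt$. So when $X$ is finite, the new times in any ST are necessarily distinct and nonlocal.

\subsubsection{Example 1: A pencil of transformations}

The system $\ddot x+\dot x^2+\dot x\dot y=0$, $\ddot y-\dot x\dot y=0$ is Example~8 of \cite{CSL2}, where it is linearized with a velocity dependent time. Besides $e^{x+y}\dot x$, it has the linear integral $e^{-x}\dot y$. The forms $dx$ and $dy$ span a projectable pair of elements of $X$, and we obtain the pencil
\[
w=\tfrac12e^{2x}-\lambda e^{-y},\qquad dz=e^{x-y}\,dt,\qquad \frac{dw}{dz}=e^{x+y}\dot x+\lambda e^{-x}\dot y .
\]
Any two values of $\lambda$ give an ST, and different choices give inequivalent ones.

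\section{Finite sets of linearizing transformations}

\subsection{New integrals by restriction}

The following observation produces further elements of $X$ from known ones.

\begin{lemma}\label{lem:res}
Let $Y$ be projectable, with $X\cap\spn Y$ finite. Let $\theta_1,\dots,\theta_p\in X$ be independent modulo $\spn Y$, and suppose that $\eta\in X$ can be written as
\[
\eta=\zeta+\sum_jf_j\theta_j,\qquad 0\neq\zeta\in\spn Y .
\]
Then $\zeta$ is proportional to an element of $X$.
\end{lemma}

\begin{proof}
Discard the $\theta_j$ with $f_j\equiv0$. If none remains, there is nothing to prove. Otherwise $\eta$, the $\theta_j$ and the basis elements of $Y$ occurring in $\zeta$ form a circuit which meets $Y$. So $Y'=Y\cup\{\eta,\theta_1,\dots,\theta_p\}$ is projectable.

The space $Q_{Y'}$ has coordinates $(w,s)$, where $\theta_j$ is proportional to $ds_j$. By \eqref{red}, a geodesic $w(z)$ of $Q_Y$ together with any constant value $s=s_0$ is a geodesic of $Q_{Y'}$. The restriction of $G_1\eta$ to $s=s_0$ is therefore an integrable Killing form of $Q_Y$. Its value at $w$ has the direction of $\zeta$ at the points over $(w,s_0)$.

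By Lemma~\ref{lem:red}(b), at each generic point $\zeta$ is thus proportional to one of the finitely many elements of $X\cap\spn Y$. By analyticity, the same element serves at all points.
\end{proof}

\subsection{Nonexistence of other sets}

We call a finite set of vectors a \emph{forest} if it has a family of circuits, called \emph{cells}, with the following properties:
\begin{enumerate}
\item every cell has at least four elements;
\item the graph joining each cell to its elements has no cycle;
\item the relations of the cells span all linear relations.
\end{enumerate}
The connected components of the graph are called trees. An element in no cell is a tree by itself. A nonempty family of cells always includes an end cell, that is, one which shares at most one element with the others. It follows that the relations of the cells are independent, and that every relation involves at least four elements. A tree with cells of sizes $k_i$ has
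\begin{equation}\label{size}
1+\sum(k_i-1)\ \text{ elements}\qquad\text{and}\qquad\text{rank }\ 1+\sum(k_i-2).
\end{equation}

\begin{theorem}\label{th:forest}
If $X$ contains no Veronese family, then it is a forest. In that case \eqref{sys} has at most $\lfloor3n/2\rfloor$ inequivalent Sundman pairs.
\end{theorem}

\begin{proof}
The set $X$ is finite by Theorem~\ref{th:inf}, and all its circuits have at least four elements by Lemma~\ref{lem:gp}(i). We take as cells the circuits $C$ with $X\cap\spn C=C$.

For a projectable set $Y$, call $E\subset X\setminus\spn Y$ an \emph{ear} if it is a minimal dependent set modulo $\spn Y$. Its relation expresses a vector $\zeta\in\spn Y$, the \emph{value} of the relation, as a combination of all the elements of $E$. If $\zeta=0$, then $E$ is a circuit. Otherwise, by Lemma~\ref{lem:res}, we may take $\zeta\in X$, and $E\cup\{\zeta\}$ is a circuit.

\medskip\noindent\emph{The cells span all relations.} Let $C$ be a circuit with $r+1$ elements which is not a cell. Choose $\eta\in X\cap\spn C$ outside $C$. By Lemma~\ref{lem:gp}(ii), the set $C\cup\{\eta\}$ contains a circuit with at most $r$ elements. This circuit has the form $D\cup\{\eta\}$, with $D\subset C$ and $3\le|D|\le r-1$.

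The set $E=C\setminus D$ is an ear of $D\cup\{\eta\}$. Its value is a combination of all the elements of $D$, so it is nonzero and gives an element $\zeta\in X$. Hence $D\cup\{\zeta\}$ and $E\cup\{\zeta\}$ are circuits smaller than $C$, and the relation of $C$ is a combination of theirs. Induction on $|C|$ proves property 3.

\medskip\noindent\emph{There are no cycles.} Starting from a single element, we adjoin cells one at a time. We keep the set $Y$ so obtained projectable, with $X\cap\spn Y=Y$. Let $C$ be a cell which meets $Y$ and is not contained in it.

The set $C\setminus Y$ is dependent modulo $\spn Y$, so it contains an ear $E$. As a proper subset of $C$, this ear is independent. Thus $E\cup\{\zeta\}$ is a circuit for some $\zeta\in Y$. Now $\zeta\in X\cap\spn C=C$, so $C=E\cup\{\zeta\}$, and $C$ meets $Y$ in exactly one element. Any cell in $Y\cup C$ that meets $E$ contains all of $E$, hence contains $\zeta$, and so equals $C$.

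The set $Y\cup C$ is projectable. It remains to show that its span contains no further element $\eta$ of $X$. Suppose that it does. The relations among $E\cup\{\eta\}$ modulo $\spn Y$ then form a two-dimensional space. No nontrivial one has value zero, for that would put $\eta$ in $\spn C$. So the values fill a plane in $\spn Y$.

The set $E\cup\{\eta\}$ contains at least three ears. The first is $E$. The second contains $\eta$ and, because $\eta\notin\spn Y$, some element of $E$. A third, avoiding this element, is found by eliminating it between the first two relations. The values of these ears give three distinct elements of $X$ in one plane. This contradicts Lemma~\ref{lem:gp}(i).

The process therefore continues until $Y$ is a whole connected component of the graph, and this component has no cycle. This proves property 2.

\medskip
Finally, $k-1\le\frac32(k-2)$ for $k\ge4$. By \eqref{size}, a tree of rank $r$ has at most $(3r-1)/2$ elements. The ranks of the trees add up to at most $n+1$, so $|X|-1\le3n/2$.
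\end{proof}

Theorem~\ref{th:forest} does not assume that an ST exists. It therefore also bounds the Sundman components of the hybrid transformations of \cite{CSL2}.

\subsection{The maximal number of transformations}

We now count bases in a forest. Define
\begin{equation}\label{rec}
\begin{gathered}
N_{n+2}=N_n+2L_n,\qquad L_{n+2}=N_n+3L_n,\\
(N_0,L_0)=(1,1),\qquad (N_1,L_1)=(1,\tfrac32).
\end{gathered}
\end{equation}
Both sequences satisfy $u_{n+4}=4u_{n+2}-u_n$. The $N_n$ are the denominators $1,1,3,4,11,15,41,56,\dots$ of the convergents of $\sqrt3$. Comparing initial values, $L_n=N_{n+1}$ for even $n$ and $L_n=N_{n+1}/2$ for odd $n$. In particular $N_n\le L_n\le N_{n+1}$.

Put $\omega=2+\sqrt3$, $\gamma_{2m}=\omega^m$ and $\gamma_{2m+1}=\frac{1+\sqrt3}2\,\omega^m$. Then $\gamma_a\gamma_b\le\gamma_{a+b}$, and the solution of \eqref{rec} is
\[
N_n=\tfrac{3+\sqrt3}6\,\gamma_n\big(1+(-1)^n\omega^{-n-1}\big),\qquad
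L_n=\tfrac{3+2\sqrt3}6\,\gamma_n\big(1-(-1)^n\omega^{-n-2}\big).
\]
For $n\ge2$ the ratios to $\gamma_n$ are extreme at $n=2$ and $n=3$, which gives
\begin{equation}\label{num}
0.78\,\gamma_n\le N_n\le0.804\,\gamma_n,\qquad 1.07\,\gamma_n\le L_n\le1.08\,\gamma_n\qquad(n\ge2).
\end{equation}
It follows that $L_{n+1}\ge\frac43L_n$ for $n\ge2$. It also follows that $N_aN_b\le N_{a+b}$ for $a,b\ge2$, and this remains true if $a$ or $b$ equals $1$, since $N_1=1$.

\begin{lemma}\label{lem:count}
Let a forest of rank $n+1$ have $\beta$ bases, of which $\alpha$ contain a given element $e$. Then $\alpha\le N_n$ and $\beta\le L_n$.
\end{lemma}

\begin{proof}
We use induction on $n$. If there are no cells, $\alpha=\beta=1$. Assume that there is a cell.

Take an end cell of size $k$, and remove $k-1$ of its elements which lie in no other cell. There remains a forest of rank $n'+1$, where $n'=n-k+2$. Let it have $\beta'$ bases, of which $\alpha'$ contain the remaining element of the cell. A basis of the original forest omits one of the removed elements or none. Hence
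\[
\beta=(k-1)\beta'+\alpha'\le\tfrac{k-1}3\,L_{n'+2}\le(\tfrac43)^{k-4}L_{n'+2}\le L_n .
\]

To bound $\alpha$ we distinguish three cases.

(i) Suppose that $e$ lies in no cell, or only in one cell, of size at least five. The other elements, taken modulo $e$, form a forest of rank $n$. So $\alpha\le L_{n-1}\le N_n$.

(ii) Suppose that $e$ lies in several cells, or that it lies in a cell and there are several trees. The set is then a union of two forests whose spans meet only along $e$. Their ranks are $a+1$ and $b+1$, with $a,b\ge1$ and $a+b=n$. So $\alpha\le N_aN_b\le N_n$.

(iii) In the remaining case there is one tree, and $e$ lies only in the cell $\{e,e_1,e_2,e_3\}$. Removing $e$ leaves three independent trees. The $j$th contains $e_j$ and has rank $n_j+1$, where $n_1+n_2+n_3=n-2$ and no $n_j$ equals $1$. Let it have $\beta_j$ bases, of which $\alpha_j$ contain $e_j$. The bases containing $e$ are obtained by choosing a basis in each tree, one of which contains its $e_j$, and replacing that $e_j$ by $e$. Thus
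\begin{equation}\label{root}
\alpha=\alpha_1\beta_2\beta_3+\beta_1\alpha_2\beta_3+\beta_1\beta_2\alpha_3 .
\end{equation}
If at most one $n_j$ is nonzero, then $\alpha\le N_{n-2}+2L_{n-2}=N_n$. If two or three are nonzero, \eqref{num} bounds $\alpha/\gamma_{n-2}$ by
\[
2(0.804)(1.08)+1.08^2<2.904\qquad\text{or}\qquad 3(0.804)(1.08)^2<2.814,
\]
respectively. On the other hand, $N_n/\gamma_{n-2}\ge0.78\,\omega>2.91$.
\end{proof}

We can now summarize the count.

\begin{theorem}\label{th:main}
If system \eqref{sys} has finitely many inequivalent type-II STs, then it has at most $N_n$. For $n=2$ the number is $0$, $1$ or $3$. For every $n\ge2$ there is a system with exactly $\lfloor3n/2\rfloor$ inequivalent Sundman pairs and exactly $N_n$ inequivalent type-II STs.
\end{theorem}

\begin{proof}
Suppose that the number is finite and nonzero. By Theorems~\ref{th:inf} and \ref{th:forest}, $X$ is a forest of rank $n+1$. Lemma~\ref{lem:count} with $e=dt$ gives the bound. A forest of rank three consists of three independent elements or of one cell of size four. These give one and three bases containing $dt$, respectively. The last statement is proved by Examples 2--4.
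\end{proof}

\subsubsection{Example 2: Two equations with exactly three transformations}

Let us consider
\begin{equation}\label{volt}
\ddot x=\dot x(\dot x+2\dot y-1),\qquad \ddot y=\dot y(1-2\dot x-\dot y).
\end{equation}
Put $(q_1,q_2,q_3)=(x,y,t-x-y)$ and $g_i=q_{i+1}-q_{i-1}$, with indices modulo $3$. Then
\begin{equation}\label{volt2}
\ddot q_i=\dot q_i\,\dot g_i ,
\end{equation}
which is the three species Volterra system for the velocities. We have the three Sundman pairs
\begin{equation}\label{three}
(F,G)=(x,\,e^{x+2y-t}),\qquad (y,\,e^{t-2x-y}),\qquad (t-x-y,\,e^{x-y}).
\end{equation}
To show that there are no others, we find all Killing forms of the connection \eqref{volt2} on $\mathbb R^3$.

Define a commutative product on the standard basis by $e_i*e_i=0$ and $e_i*e_{i+1}=e_i-e_{i+1}$. Then \eqref{volt2} reads $\ddot q=\frac12\dot q*\dot q$, and
\[
4R(U,V)W=U*(V*W)-V*(U*W).
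\]
For $U=e_1$ and $V=e_2+e_3$ this gives $4R(U,V)U=V-2U$ and $4R(U,V)V=4U-2V$. So \eqref{zero} becomes $\mu(e_1,e_2+e_3)=0$. By cyclic symmetry, $\mu(e_1,e_2)=\mu(e_2,e_3)=\mu(e_3,e_1)$.

The Killing forms vanishing at a point thus form a space of dimension at most one, and the whole space has dimension at most four. Writing $q_0=t=q_1+q_2+q_3$ and $g_0=0$, we conclude that every Killing form is $\eta=\sum_{a=0}^3\kappa_ae^{-g_a}dq_a$ with constants $\kappa_a$. For this form
\[
\eta\wedge d\eta=\sum_{a<b}\kappa_a\kappa_b\,e^{-g_a-g_b}\,d(g_b-g_a)\wedge dq_a\wedge dq_b .
\]
The six exponents are $\pm g_1,\pm g_2,\pm g_3$, which are distinct, and the six constant three-forms are nonzero. Hence $\eta$ is integrable only when at most one $\kappa_a$ is nonzero.

So $X$ is a single cell of size four. Every type-II ST of \eqref{volt} is equivalent to a choice of two of the pairs \eqref{three}.

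\subsubsection{Example 3: An even number of equations}

Let $n=2m$, with dependent variables $x_j,y_j$ for $1\le j\le m$. Put $x_0=t$, $\sigma_0=0$ and
\[
u_j=x_{j-1}-x_j-y_j,\qquad \sigma_j=\sigma_{j-1}+y_j-u_j .
\]
Consider the system
\begin{equation}\label{lad}
\ddot x_j=\dot x_j\,\dot\sigma_j,\qquad \ddot y_j=\dot y_j(\dot\sigma_{j-1}+\dot u_j-\dot x_j),\qquad j=1,\dots,m .
\end{equation}
It implies $\ddot u_j=\dot u_j(\dot\sigma_{j-1}+\dot x_j-\dot y_j)$. Hence $X$ contains a circuit $C_j$ of exponential multiples of $dx_{j-1}$, $dx_j$, $dy_j$ and $du_j$. In the time $dz=e^{\sigma_{j-1}}dt$, the reduced system of $C_j$ is \eqref{volt2}. By Example 2 and Lemma~\ref{lem:red}(b), $X\cap\spn{C_j}=C_j$.

Let $Y_0=\{e^{-\sigma_0}dx_0\}$ and $Y_j=Y_{j-1}\cup C_j$. Each $Y_j$ is projectable and is a tree, formed by a chain of $j$ cells. We show by induction that $X\cap\spn{Y_j}=Y_j$. Let $\eta\in X\cap\spn{Y_j}$, and write
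\[
\eta=\zeta+f\,dx_j+g\,dy_j,\qquad\zeta\in\spn{Y_{j-1}} .
\]
If $\zeta$ is a multiple of $dx_{j-1}$, then $\eta\in X\cap\spn{C_j}=C_j$. Otherwise apply Lemma~\ref{lem:res} to $Y_{j-1}$ three times, taking for $\theta_1,\theta_2$ the elements along $(dx_j,dy_j)$, $(dy_j,du_j)$ and $(dx_j,du_j)$. We find that
\[
\zeta,\qquad\zeta+f\,dx_{j-1},\qquad\zeta+g\,dx_{j-1}
\]
are proportional to elements of $Y_{j-1}$. The plane of $\zeta$ and $dx_{j-1}$ contains at most two elements of $Y_{j-1}$, and one of them lies along $dx_{j-1}$. So $f=g=0$, and $\eta\in Y_{j-1}$.

Thus $X=Y_m$, and there are exactly $3m$ pairs. Let a chain of $m$ cells have $\beta^{(m)}$ bases, of which $\alpha^{(m)}$ contain its first element $Y_0$. Equation \eqref{root} gives $\alpha^{(m)}=\alpha^{(m-1)}+2\beta^{(m-1)}$, and exactly $\beta^{(m-1)}$ bases avoid the first element. This is the recurrence \eqref{rec}, so $\alpha^{(m)}=N_{2m}$ and $\beta^{(m)}=L_{2m}$. System \eqref{lad} therefore has exactly $N_{2m}$ inequivalent STs.

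\subsubsection{Example 4: An odd number of equations}

Let $n=2m+1$ with $m\ge1$. We now treat $x_0$ as a further dependent variable, put $\sigma_0=x_0x_1$, and add to \eqref{lad} the equation $\ddot x_0=\dot x_0\dot\sigma_0$. The argument of Example 3 is unchanged and gives $X\cap\spn{Y_m}=Y_m$. This time $dt\notin\spn{Y_m}$.

Suppose that $X$ has an element $\eta$ outside $Y_m\cup\{dt\}$. By Lemma~\ref{lem:res} it forms a circuit with $dt$ and one element $e^{-\sigma}dF$ of $Y_m$. By Lemma~\ref{lem:red}(a), $\sigma$ is then a function of $t$ and $F$. But $F$ is linear, $\sigma-x_0x_1$ is linear, and neither involves $t$. The Hessian of $\sigma$ has rank two, so $\sigma$ is not a function of $F$. This is a contradiction.

Hence $X=Y_m\cup\{dt\}$. There are exactly $3m+1=\lfloor3n/2\rfloor$ pairs and $L_{2m}=N_{2m+1}$ inequivalent STs.

\section{Conclusion}

We have determined the maximal finite number of type-II Sundman transformations of $n$ coupled second order ODEs, counted modulo the reparametrizations \eqref{triv} which every such transformation admits. Apart from systems with a Veronese family, the linearizing pairs form a forest of at most $\lfloor3n/2\rfloor$ pairs together with $dt$, and they combine into at most $N_n$ transformations. Both bounds are attained. For the two equations studied in \cite{CSL2}, four inequivalent Sundman pairs already force a continuous family.

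Our results concern the free particle equations as target and times which do not depend on the velocities. We have not counted transformations with velocity dependent times, nor classified all the varieties $X$ that occur in the infinite case.

\begin{thebibliography}{99}

\bibitem{CSL2} V.~K. Chandrasekar, M. Senthilvelan and M. Lakshmanan, A systematic method of finding linearizing transformations for nonlinear ordinary differential equations: II. Extension to coupled ODEs, arXiv:1201.5445.

\bibitem{CSL5} V.~K. Chandrasekar, M. Senthilvelan and M. Lakshmanan, On the complete integrability and linearization of nonlinear ordinary differential equations. Part V: Linearization of coupled second order equations, arXiv:0808.0969.

\bibitem{Fels} M.~E. Fels, The equivalence problem for systems of second-order ordinary differential equations, \emph{Proc. London Math. Soc.} \textbf{71} (1995) 221--240.

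\bibitem{Raddad} B.~M. Raddad, A.~Y. Al-Dweik, M. Aloqeili and F.~M. Mahomed, Linearization problem for a system of two second-order ODEs via Cartan's method: Branch I, arXiv:2607.16840.

\bibitem{DMS} L.~G.~S. Duarte, I.~C. Moreira and F.~C. Santos, Linearization under non-point transformations, \emph{J. Phys. A} \textbf{27} (1994) L739--L743.

\bibitem{NM} W. Nakpim and S.~V. Meleshko, Linearization of second-order ordinary differential equations by generalized Sundman transformations, \emph{SIGMA} \textbf{6} (2010) 051.

\bibitem{MR} C. Muriel and J.~L. Romero, Second-order ordinary differential equations and first integrals of the form $A(t,x)\dot x+B(t,x)$, \emph{J. Nonlinear Math. Phys.} \textbf{16}, Suppl.~1 (2009) 209--222.

\bibitem{MM} S. Moyo and S.~V. Meleshko, Application of the generalised Sundman transformation to the linearisation of two second-order ordinary differential equations, \emph{J. Nonlinear Math. Phys.} \textbf{18}, Suppl.~1 (2011) 213--236.

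\bibitem{CMM} J.~F. Cari\~nena, E. Mart\'inez and M.~C. Mu\~noz-Lecanda, Sundman transformation and alternative tangent structures, arXiv:2304.00284.

\bibitem{Pan} A. Panasyuk, On integrability of generalized Veronese curves of distributions, arXiv:math/0209261.

\bibitem{GZ} I.~M. Gelfand and I. Zakharevich, Webs, Veronese curves, and bihamiltonian systems, \emph{J. Funct. Anal.} \textbf{99} (1991) 150--178.

\bibitem{PP} J.~V. Pereira and C. Perrone, Germs of integrable forms and varieties of minimal degree, arXiv:0907.4358.

\bibitem{BD} T.~B. Bouetou and J.~P. Dufour, Veronese curves and webs interpolation, arXiv:math/0408245.

\bibitem{Bar} G. Barbosa, Linear spaces of rational integrable 1-forms, arXiv:2605.23749.

\bibitem{CD} F. Contatto and M. Dunajski, First integrals of affine connections and Hamiltonian systems of hydrodynamic type, arXiv:1510.01906.

\bibitem{Ox} J. Oxley, \emph{Matroid Theory}, 2nd edn. (Oxford University Press, 2011).

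\bibitem{Nom} K. Nomizu, On local and global existence of Killing vector fields, \emph{Ann. of Math.} \textbf{72} (1960) 105--120.

\bibitem{Eis} L.~P. Eisenhart, \emph{Non-Riemannian Geometry} (American Mathematical Society, 1927).

\end{thebibliography}

\end{document}
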